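\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\n}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\U}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Selberg integrals of multiplicity two]{Selberg integrals with three Jack polynomials: the case of multiplicity two}
\author{Claude}
\date{Autonomous unpublished manuscript}
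\maketitle

\begin{abstract}
The structure constants of Jack polynomials are Selberg integrals over a torus, with three Jack polynomials in the integrand. Stanley conjectured their positivity in 1989. We evaluate all those whose Littlewood--Richardson coefficient is $2$. The value is a product of hook ratios times a sum over the directed paths in a graph on $10$, $16$ or $28$ roots of $E_6$, $E_7$ or $E_8$. It follows that these structure constants are positive for every positive value of the Jack parameter. Like Anderson's proof of Selberg's formula, our proof treats one layer of integration variables at a time. Here these steps generate a Weyl group.
\end{abstract}

\section{Introduction}

\subsection{Stanley's positivity conjecture.}
Let $J_\lambda$ be the integral form of the Jack symmetric function with parameter $\alpha$, as in \cite[VI.10]{Mac}. Stanley proposed the following.

\begin{conj}[Conjecture 8.3 of \cite{Sta}]\label{stanley}
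For all partitions $\lambda,\mu,\nu$ the scalar product $g^\lambda_{\mu\nu}(\alpha)=\langle J_\mu J_\nu,J_\lambda\rangle$ is a polynomial in $\alpha$ with nonnegative integer coefficients.
\end{conj}

It is a polynomial with integer coefficients by \cite{KS}, but it is not even known to be nonnegative for $\alpha>0$. This is a question about Selberg integrals. Put $\theta=1/\alpha$, let $P_\lambda$ be the monic Jack polynomial, and write $P_\mu P_\nu=\sum_\lambda f^\lambda_{\mu\nu}(\theta)P_\lambda$. Then $g^\lambda_{\mu\nu}$ is $f^\lambda_{\mu\nu}$ times a product of positive hook lengths, and
$$f^\lambda_{\mu\nu}(\theta)=\frac{\int P_\mu P_\nu\overline{P_\lambda}\,\prod_{i<j}|x_i-x_j|^{2\theta}\,dx}{\int |P_\lambda|^2\prod_{i<j}|x_i-x_j|^{2\theta}\,dx},$$
where we integrate over $|x_1|=\dots=|x_n|=1$ for any large $n$. At $\theta=1$ this is the Littlewood--Richardson coefficient $c^\lambda_{\mu\nu}$.

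For $\theta\in\{\frac12,1,2\}$, nonnegativity follows from representation theory. For general $\theta$, most work concerns the case $c^\lambda_{\mu\nu}=1$, where Stanley predicted a product formula in the spirit of Selberg's. See \cite{Sta,CJ,Naq,MW,AM}. For $c^\lambda_{\mu\nu}=2$ there is no such formula, since $g^{321}_{21,21}$ has the factor $2+11\alpha+2\alpha^2$. Mickler \cite{Mic} has argued that such factors are specialisations of polynomials with a hidden structure. To our knowledge, no formula and no positivity proof covering all triples with $c^\lambda_{\mu\nu}=2$ was known. We give both, in terms of the following directed acyclic graph.

\begin{dfn}\label{defG}
Let $\Phi$ be a root system of type $E_6$, $E_7$ or $E_8$, with $(\rho,\rho)=2$ for all roots. Fix $\zeta\in\Phi$ and a real linear form $y$ which vanishes on $\zeta$ and is otherwise generic. Let $G(\Phi,\zeta,y)$ be the graph with vertex set and edge set
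\begin{align*}
V&=\{\rho\in\Phi:\ (\rho,\zeta)=-1,\ y(\rho)>0\},\\
E&=\{\rho\to\rho':\ (\rho,\rho')=1,\ y(\rho)>y(\rho')\}.
\end{align*}
For a linear form $s$ put
$$H(s,\theta)=2+\sum_{\pi}\ \prod_{\rho\in\pi}\frac{\theta-1}{1+s(\rho)},$$
where $\pi$ runs over the directed paths with at least one vertex.
\end{dfn}

The roots with $(\rho,\zeta)=-1$ come in pairs $\{\rho,-\zeta-\rho\}$, and $V$ contains one root of each pair. So $|V|$ is $10$, $16$ or $28$. A \emph{hook ratio} is a function
$$\frac{a+\theta(l+1)}{a+1+\theta l}\qquad\text{with integers }a,l\ge0.$$

\begin{thm}\label{main}
Suppose that $c^\lambda_{\mu\nu}=2$. Then there are a graph $G(\Phi,\zeta,y)$ and linear forms $\sigma,\eta$, with nonnegative integer values on $V$ and with $\sigma(\zeta)=\eta(\zeta)=1$, such that
$$f^\lambda_{\mu\nu}(\theta)=B(\theta)\,H(\sigma+\theta\eta,\theta),$$
where $B$ is a product of hook ratios and their inverses.
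\end{thm}

The proof constructs all of these data. Note that the graph has at most $28$ vertices, however large the partitions are.

\begin{cor}\label{positive}
If $c^\lambda_{\mu\nu}=2$, then $g^\lambda_{\mu\nu}(\alpha)>0$ for all $\alpha>0$.
\end{cor}
\begin{proof}
For $\theta\ge1$ we have $B>0$ and $H\ge2$. For $\theta<1$ we conjugate the partitions. This preserves $c^\lambda_{\mu\nu}$, and $f^\lambda_{\mu\nu}(\theta)$ is a positive multiple of $f^{\lambda'}_{\mu'\nu'}(1/\theta)$ by \cite[VI.7 and VI.10]{Mac}.
\end{proof}

By P\'olya's theorem, $(1+\alpha)^Mg^\lambda_{\mu\nu}$ then has nonnegative coefficients for large $M$. For these triples this proves Sahi's weaker form of Conjecture \ref{stanley}, which asks for a quotient of two polynomials with nonnegative coefficients \cite{Sah}. We do not prove that one can take $M=0$.

Our starting point is Anderson's proof of Selberg's formula \cite{And}, which Haupt \cite{Hau} turned into a combinatorial argument. Anderson integrates out one layer of variables. We use a transformation which replaces a layer by a complementary one, of the kind found by Dixon \cite{Dix} and by Kajihara and Noumi \cite{KN}. Representations of quivers tell us in which order to apply it.

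\subsection{Structure of the paper.}
In Section \ref{secCrux} we attach Selberg integrals to the elements of a Kac--Moody algebra and evaluate one of them as a sum over paths (Theorem \ref{crux}). In Section \ref{secMain} we reduce Theorem \ref{main} to this evaluation and give an example. We close with some open questions.

\section{Proof of Theorem \ref{crux}}\label{secCrux}

\subsection{Motivation.}
We first take $\theta$ to be a positive integer $k$. Put
$$\varphi(x)=\frac{(x+1)(x+2)\cdots(x+k-1)}{(k-1)!},\qquad b(x)=\frac{\varphi(x+1)}{\varphi(x)}=\frac{x+k}{x+1},$$
and note that $\varphi(-k-x)=\pm\varphi(x)$. Let $x=(x_1,\dots,x_n)$ and $z=(z_1,\dots,z_N)$, and let $\kappa$ have at most $n$ parts. The Cauchy identity and the norm formula \cite[VI.10]{Mac} give
\begin{equation}\label{layer}
\frac1{n!}\CT_x\ P_\kappa(x)\prod_{a\ne a'}\Big(1-\frac{x_a}{x_{a'}}\Big)^k\prod_{a,i}\Big(1-\frac{z_i}{x_a}\Big)^{-k}
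=P_\kappa(z)\prod_{a=1}^n\varphi\big(\kappa_a+k(n-a)\big),
\end{equation}
where $\CT$ is the constant term. Iterating \eqref{layer} writes a Jack polynomial as an integral over a chain of layers \cite{AMOS}. Three Jack polynomials give layers arranged in a tree, so we study such integrals in general.

Let $Q$ be an oriented tree with vertex set $I$, and let $\eps_v$ be the standard basis of $\mathbb Z^I$. We write $w\sim v$ for adjacent vertices. Put
$$\langle\beta,\gamma\rangle=\sum_v\beta_v\gamma_v-\sum_{v\to w}\beta_v\gamma_w,\qquad
(\beta,\gamma)=\langle\beta,\gamma\rangle+\langle\gamma,\beta\rangle,\qquad s_v\beta=\beta-(\beta,\eps_v)\eps_v.$$
For a linear form $\tau:\mathbb Z^I\to\mathbb Z$ we write $\tau_v=\tau(\eps_v)$.

\begin{dfn}
For $d\in\mathbb N^I$ take variables $x_{v1},\dots,x_{vd_v}$ of colour $v$, with sum $X_v$, and put
$$\omega_{d,\tau}=\prod_{v,a}x_{va}^{k-\tau_v}\ \prod_v\prod_{a<a'}(x_{va}-x_{va'})^{2k}\ \prod_{v\to w}\prod_{a,a'}(x_{va}-x_{wa'})^{-k}.$$
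Let $u$ be a word of weight $d$, that is, a word containing each letter $e_v$ exactly $d_v$ times. Assign a different variable of colour $v$ to each letter $e_v$. Let the variables run over circles around $0$ whose radii increase from left to right. For a polynomial $f$ which is symmetric in each colour, put
$$F_\tau(u;f)=\oint f\,\omega_{d,\tau}\prod\frac{dx}{2\pi i x},\qquad F_\tau(u)=F_\tau(u;1).$$
We extend this linearly in $u$.
\end{dfn}

Let $\n$ be the positive part of the Kac--Moody algebra of $Q$ over $\mathbb Q$, see \cite{KacB}. It is generated by the $e_v$ subject to the Serre relations: $[e_v,[e_v,e_w]]=0$ for $w\sim v$, and $[e_v,e_w]=0$ otherwise. The next lemma is familiar from the theory of screening operators \cite{FF}.

\begin{lemma}\label{serre}
The value $F_\tau(u;f)$ depends only on the image of $u$ in the enveloping algebra $U(\n)$.
\end{lemma}
\begin{proof}
A bracket with $e_v$ inside a word amounts, up to sign, to taking residues in the variable of this letter at the variables it is moved past. For non-adjacent colours there is no pole. For $[e_v,[e_v,e_w]]$ we take the residues of two variables $x_1,x_2$ at the same point $z$. With $x_a=z+t_a$, the integrand is $(t_1-t_2)^{2k}(t_1t_2)^{-k}$ times a power series. All its terms have nonnegative total degree, so the coefficient of $t_1^{-1}t_2^{-1}$ is $0$.
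\end{proof}

For a positive real root $\rho$ let $e_\rho$ span $\n_\rho$. Suppose that $Q$ contains an affine diagram of type $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$, with null root $\delta$. Its real roots modulo $\delta$ form a finite root system $\Phi$. For $\rho\in\Phi$, with representative $0<\tilde\rho<\delta$, put
$$h_\rho=[e_{\tilde\rho},e_{\delta-\tilde\rho}].$$
The loop realisation \cite[Ch.~7]{KacB} identifies $\n_\delta$ with the span of $\Phi$, compatibly with the Weyl group. Under this identification $h_\rho$ is a nonzero multiple of $\rho$.

We write $X\doteq Y$ if $X=\pm CY$ for a nonzero rational number $C$ which depends on neither $k$ nor $\tau$.

\begin{thm}\label{crux}
Fix a graph $G(\Phi,\zeta,y)$. Suppose that $\tau(\delta)=0$, $\tau(\zeta)=k+1$ and $\tau(\rho)\ne-1$ for all $\rho\in V$. Then
$$F_\tau(h_\zeta)\doteq k\,H(\tau,k)\prod_{\rho\in V}\varphi(\tau(\rho)).$$
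\end{thm}

\subsection{Splitting a word.}
The function $\omega_{d,\tau}$ is homogeneous of degree $k\langle d,d\rangle-\tau(d)$.

\begin{lemma}\label{split}
Let $u,u'$ be homogeneous, and let $u$ have weight $\beta$. If $\tau(\beta)<k\langle\beta,\beta\rangle$, then $F_\tau(uu')=0$. If $\tau(\beta)=k\langle\beta,\beta\rangle$, then
$$F_\tau(uu')=\pm F_\tau(u)\,F_{\tau-k(\beta,\cdot)}(u').$$
\end{lemma}
\begin{proof}
Let $u'$ have weight $\gamma$. Multiplying the variables of $u$ by $t\in(0,1]$ does not change the integral. It turns the integrand into
$$t^{k\langle\beta,\beta\rangle-\tau(\beta)}\big(\pm\omega_{\beta,\tau}\,\omega_{\gamma,\tau-k(\beta,\cdot)}+O(t)\big).$$
Now let $t\to0$.
\end{proof}

\subsection{Reflections.}
Let $T_v$ be the standard automorphism of the Kac--Moody algebra which lifts $s_v$. For $w\sim v$ it satisfies $T_ve_w=[e_v,e_w]$ and $T_v[e_v,e_w]=-e_w$. It fixes the other $e_w$ with $w\neq v$.

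\begin{lemma}\label{reflect}
Let $u$ be a product of elements of root spaces $\n_\rho$ with $\rho\ne\eps_v$. Let $u$ have weight $d$, suppose that $p=(d,\eps_v)\ge0$, and put $\tau'=\tau\circ s_v$. Then the following hold with
$$K=\pm\prod_{i=1}^p\varphi(\tau_v-ki),$$
where the sign depends only on $d$, $v$ and $k$.
\begin{itemize}
\item[a)] If $f$ does not involve the colour $v$, then $F_\tau(u;f)=K\,F_{\tau'}(T_vu;f)$.
\item[b)] If $p=1$ and $\tau_v\ne1$, then with $c=(k-1)/(1-\tau_v)$ we have
$$F_\tau(u;X_v)=K\,F_{\tau'}\Big(T_vu;\ (1+c)\sum_{w\sim v}X_w-(1+2c)X_v\Big).$$
\end{itemize}
\end{lemma}
\begin{proof}
The Lie algebra generated by the $e_w$ with $w\ne v$ and the $[e_v,e_w]$ with $w\sim v$ is stable under $\operatorname{ad}e_v$. So it contains every $\n_\rho$ with $\rho\ne\eps_v$, and we may assume that $u$ is a monomial in these generators.

Let $z_1,\dots,z_N$ be the variables whose colour is adjacent to $v$, and let $J$ index those that occur in a bracket. Put $n=|J|=d_v$ and $n'=N-n$, so that $p=n-n'$. Then $T_vu$ is $(-1)^n$ times the monomial in which $J$ is replaced by its complement $J^c$. With $|J|$ variables $x_a$, one for each $z_i$ with $i\in J$, define
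$$R_J(t;f)=\Res_{x=z_J}\ f\prod_ax_a^{k-t-1}\prod_{a<a'}(x_a-x_{a'})^{2k}\prod_{a,i}(x_a-z_i)^{-k}.$$
Put $t=\tau_v$ and $Z=z_1\cdots z_N$. Integrating over the colour $v$ produces $\pm R_J(t;\cdot)$ on the left and $\pm R_{J^c}(-t;\cdot)$ on the right. The remaining factors on the right are those on the left, multiplied by $Z^{-t}$. Writing $p_1$ for the sum of the variables, we therefore have to show
\begin{align}
R_J(t;1)&=KZ^{-t}R_{J^c}(-t;1),\label{R1}\\
R_J(t;p_1(x))&=KZ^{-t}R_{J^c}\big(-t;\,(1+c)p_1(z)-(1+2c)p_1(x)\big)\quad\text{if }p=1.\label{R2}
\end{align}
After multiplication by $1-t$, each side is $\prod_{i\in J}z_i^{-t}$ times a polynomial in $t$. These exponential functions of $t$ are linearly independent over the polynomials. Hence it suffices to prove the sums of \eqref{R1} and \eqref{R2} over all $J$ of size $n$, for all sufficiently negative integers $t$.

Put $r=-t-kn'$ and $A_n=\prod_{l=0}^{n-1}\varphi(r+kl)$. On the left there is no pole at $0$. As in Lemma \ref{serre}, two residues at the same $z_i$ contribute nothing. So the sum over $J$ is $1/n!$ times the integral over large circles, and \eqref{layer} gives
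\begin{align*}
\sum_JR_J(t;1)&=\pm A_nP_{(r^n)}(z),\\
\sum_JR_J(t;p_1(x))&=\pm A_n\,b(r+k(n-1))\,P_{(r+1,r^{n-1})}(z),
\end{align*}
with equal signs. On the right there is no pole at infinity, and we integrate over small circles. We apply \eqref{layer} in the variables $1/x$ and $1/z$, with $\kappa=(r^{n'})$ and $\kappa=(r^{n'-1},r-1)$. Since $Z^rP_\kappa(1/z)$ is the Jack polynomial of the complement of $\kappa$ in $(r^N)$, we get
\begin{align*}
Z^{-t}\sum_JR_{J^c}(-t;1)&=\pm A_{n'}P_{(r^n)}(z),\\
Z^{-t}\sum_JR_{J^c}(-t;p_1(x))&=\pm A_{n'}\,b(r-1)^{-1}P_{(r^n,1)}(z),
\end{align*}
again with equal signs. For $n'=0$ both sides of the last line are $0$.

We have $A_n/A_{n'}=\prod_{j=0}^{p-1}\varphi(kj-t)=\pm\prod_{i=1}^p\varphi(t-ki)$, which proves \eqref{R1}. For \eqref{R2} we use the Pieri rule
$$p_1P_{(r^n)}=P_{(r+1,r^{n-1})}+\frac{b(r-1+kn)}{b(r-1)}P_{(r^n,1)}.$$
If $p=1$, then $b(r+k(n-1))=b(-t)=1+c$, and $b(-t)\,b(r-1+kn)=b(-t)\,b(k-1-t)=1+2c$. This gives \eqref{R2}.
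\end{proof}

\subsection{Putting it all together.}

\begin{proof}[Proof of Theorem \ref{crux}]
Let $0$ be a vertex of the affine diagram with $\delta_0=1$, and let $1$ be its neighbour in the diagram, so that $\delta_1=2$. Identify $\Phi$ with the roots supported on the vertices of the diagram other than $0$. For $t>0$ put $y_t=y+t(\zeta,\cdot)$. For large $t$, the highest root of the positive system $\{y_t>0\}$ is $\zeta$. By Lemma \ref{reflect} a) with $p=0$ we may act with the Weyl group of $\Phi$, and assume that this positive system is the standard one. Then $\zeta=\delta-\eps_0$ and $h_\zeta\doteq[e_\zeta,e_0]$.

As $\tau_0=-k-1$, Lemma \ref{split} gives $F_\tau(e_0e_\zeta)=0$. In $F_\tau(e_\zeta e_0)$ the variable $x$ of colour $0$ is the outermost one. It occurs in the factor
$$\pm x^{2k+1}(x-x_{11})^{-k}(x-x_{12})^{-k},$$
whose constant term is $\pm kX_1$. Hence
\begin{equation}\label{finite}
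F_\tau(h_\zeta)\doteq k\,F_\tau(e_\zeta;X_1).
\end{equation}

List $V$ as $\rho_1,\dots,\rho_L$ by decreasing value of $y$. As $t$ decreases from $\infty$ towards $0$, the form $y_t$ crosses the walls of $\rho_1,\dots,\rho_L$ in this order, and no other walls. So there are vertices $v_j$ such that $w_j=s_{v_1}\cdots s_{v_j}$ satisfies $w_{j-1}\eps_{v_j}=-\rho_j$. For small $t$, the positive root with the smallest value of $y_t$ is $\zeta$. Therefore $w_L^{-1}\zeta$ is a simple root. Put
$$\Psi_j=w_j\sum_vF_{\tau\circ w_j}\big(T_{v_j}\cdots T_{v_1}e_\zeta;\,X_v\big)\,\eps_v.$$
For $j=L$ there is a single variable $x$ and $\omega=1/x$, so $\Psi_L\doteq\zeta$.

Since $(\zeta,-\rho_j)=1$, Lemma \ref{reflect} applies with $p=1$ at every step. It says that the vector $\psi$ of the integrals after the step determines the vector before the step as $K\big(s_v\psi-c\,(\psi,\eps_v)\eps_v\big)$. This reads
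$$\Psi_{j-1}=\pm\varphi(\tau(\rho_j))\big(\Psi_j+c_j(\Psi_j,\rho_j)\rho_j\big),\qquad c_j=\frac{k-1}{1+\tau(\rho_j)}.$$
We also have $F_\tau(e_\zeta;X_1)=-(\Psi_0,\eps_0)=(\Psi_0,\zeta)$. Expanding the recursion gives
$$F_\tau(e_\zeta;X_1)\doteq\prod_{j}\varphi(\tau(\rho_j))\cdot\Big(2+\sum_{m\ge1}\ \sum_{j_1<\dots<j_m}c_{j_1}\cdots c_{j_m}\prod_{i=1}^{m-1}(\rho_{j_i},\rho_{j_{i+1}})\Big).$$
Two distinct roots of $V$ have scalar product $0$ or $1$. Indeed, if it were $-1$, their sum would be $-\zeta$, whereas $y$ is positive on both. So the bracket equals $H(\tau,k)$, and \eqref{finite} completes the proof.
\end{proof}

The left side of Theorem \ref{crux} does not involve $y$. This reveals a hidden symmetry of the path sum.

\begin{cor}\label{symmetry}
On the hyperplane $s(\zeta)=\theta+1$, the polynomial
$$N_\Phi=H(s,\theta)\prod_{\rho\in V}(1+s(\rho))$$
is independent of $y$ up to sign. In particular it is invariant up to sign under the stabiliser of $\zeta$, which is a Weyl group of type $A_5$, $D_6$ or $E_7$.
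\end{cor}
\begin{proof}
Replacing $\rho$ by $-\zeta-\rho$ replaces $x=\tau(\rho)$ by $-1-k-x$. This changes $\varphi(x)/(1+x)$ at most by a sign. By Theorem \ref{crux}, the squares of the polynomials for two choices of $y$ are proportional on a Zariski dense set of integer points. Comparing them at $\theta=1$ shows that the squares are equal.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secMain}

Call a function of $k$ \emph{admissible} if it is a product of factors $\varphi(a+kl)^{\pm1}$ with fixed integers $a,l\ge0$.

Assume that $c^\lambda_{\mu\nu}=2$. Let $n$ be the number of parts of $\lambda$, and put $\lambda^*=(\lambda_1-\lambda_n,\dots,\lambda_1-\lambda_1)$. From now on $Q$ consists of three paths $n\to n-1\to\dots\to1$, glued at the vertex $n$. The three arms belong to $\kappa=\lambda^*,\mu,\nu$. Put $d_i=i$ on every arm. Put $\sigma_i=\kappa_i-\kappa_{i+1}$ for $i<n$ on the arm of $\kappa$, and $\sigma_n=\mu_n+\nu_n-\lambda_1$. Then $\sigma(d)=0$. Finally let
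$$\tau=\sigma+k\langle\cdot,d\rangle,\qquad \one_d=\prod_v\frac{e_v^{d_v}}{d_v!},$$
where the head of every arrow precedes its tail in the product.

Let $\SI(\beta)_\sigma$ be the space of polynomial functions on the complex representations of $Q$ of dimension $\beta$ which transform under base change by $\prod_v\det(g_v)^{\sigma_v}$.

\begin{lemma}\label{star}
The value $f^\lambda_{\mu\nu}(k)$ is $\pm F_\tau(\one_d)$ times an admissible function. Moreover $\dim\SI(d)_{N\sigma}=N+1$ for all $N\ge0$.
\end{lemma}
\begin{proof}
In the inverse variables $z=1/x$ we have
$$\omega_{d,\tau}=\pm\prod_{v,a} z_{va}^{\sigma_v}\ \prod_v\prod_{a\ne a'}\Big(1-\frac{z_{va}}{z_{va'}}\Big)^k\prod_{v\to w}\prod_{a,a'}\Big(1-\frac{z_{va}}{z_{wa'}}\Big)^{-k}.$$
Integrate along each arm from its end, using \eqref{layer}. Up to an admissible factor, this leaves the Selberg weight at the centre, multiplied by
$$(z_1\cdots z_n)^{-\lambda_1}P_{\lambda^*}(z)P_\mu(z)P_\nu(z)=P_\lambda(1/z)P_\mu(z)P_\nu(z).$$
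The last integral is $f^\lambda_{\mu\nu}(k)$ times the squared norm of $P_\lambda$. By \cite[VI.10]{Mac} the latter is the admissible function
$$\prod_{i<j}\frac{\varphi(\lambda_i-\lambda_j+k(j-i))}{\varphi(\lambda_i-\lambda_j+k(j-i-1))}.$$
For $k=1$ we have $\varphi=1$, and the same computation with Weyl's integration formula gives $\dim\SI(d)_{N\sigma}=c^{N\lambda}_{N\mu,N\nu}$. Ikenmeyer \cite{Ike} proved that this is $N+1$ whenever $c^\lambda_{\mu\nu}=2$.
\end{proof}

A representation on whose dimension vector $\sigma$ vanishes is \emph{$\sigma$-semistable} (respectively \emph{$\sigma$-stable}) if $\sigma\ge0$ (respectively $\sigma>0$) on all its proper nonzero subrepresentations \cite{King}. Recall that $\langle\dim A,\dim A'\rangle=\dim\Hom(A,A')-\dim\Ext^1(A,A')$ and that $\Ext^2=0$. We use the following known results.

\begin{itemize}
\item[(A)] (Derksen and Weyman \cite[Sections 3 and 4]{DW}.) If $\SI(d)_\sigma\ne0$, then $d=m_1\beta_1+\dots+m_r\beta_r$ with $m_i\ge1$ and the following properties. The $\beta_i$ are linearly independent, a general representation of dimension $\beta_i$ is $\sigma$-stable, $\langle\beta_i,\beta_j\rangle=0$ for $i<j$, and
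$$\SI(d)_{N\sigma}\cong\bigotimes_i\operatorname{Sym}^{m_i}\SI(\beta_i)_{N\sigma}.$$
The dimension of $\SI(\beta_i)_{N\sigma}$ grows like $N^{1-\langle\beta_i,\beta_i\rangle}$.

\item[(B)] (Kac \cite{Kac}, Schofield \cite{Sch}.) The dimension vectors of indecomposable representations are the positive roots, and a real root has exactly one indecomposable. If a general representation of dimension $\beta$ is indecomposable and $\langle\beta,\beta\rangle=0$, then $\beta$ is indivisible. If a general representation of dimension $\beta$ has a subrepresentation of dimension $\rho$, then $\langle\rho,\beta-\rho\rangle\ge0$.

\item[(C)] (Schofield; see \cite[Section 10]{Lus} and \cite[Section 4]{Joy}.) Multiply constructible functions on representations by $(ff')(M)=\int_{M'\subset M}f(M')f'(M/M')$, where the integral is taken with respect to the Euler characteristic. Sending $e_v$ to the indicator function of the simple representation at $v$ embeds $U(\n)$ in this algebra. Elements of $\n$ are supported on indecomposables.
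\end{itemize}

In (C), the element $\one_d$ becomes the constant function $1$. For a real root $\rho$, the space $\n_\rho$ is spanned by the indicator function of the indecomposable.

By (A) and Lemma \ref{star} we have $\sum_im_i(1-\langle\beta_i,\beta_i\rangle)=1$. So there is one index $o$ with $\langle\beta_o,\beta_o\rangle=0$ and $m_o=1$, and all other $\beta_i$ are real roots.

Let $\tilde\sigma$ be a small generic real perturbation of $\sigma$, and define the \emph{slope} of $\gamma$ as $\tilde\sigma(\gamma)/\sum_v\gamma_v$. By linear independence we can arrange that the slopes of $\beta_1,\dots,\beta_r$ increase. Two vectors below $d$ have equal slopes only if they are proportional. The words \emph{stable} and \emph{semistable} without a prefix refer to this slope, with subrepresentations having the larger slope. In dimension $\beta_i$, $\sigma$-stable implies stable, and stable implies $\sigma$-semistable.

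There are no nonzero maps from a semistable representation to one of larger slope. In particular, stable representations $A_i,A_j$ of dimensions $\beta_i,\beta_j$ satisfy
\begin{equation}\label{orth}
\Hom(A_i,A_j)=0=\Ext^1(A_i,A_j)\qquad\text{for }i<j.
\end{equation}
Let $u_i$ be the indicator function of the stable representations of dimension $\beta_i$, and put
$$\xi_i=\sum_{j>i}m_j\langle\cdot,\beta_j\rangle-\sum_{j<i}m_j\langle\beta_j,\cdot\rangle,\qquad\eta_i=m_i\langle\cdot,\beta_i\rangle+\xi_i.$$

\begin{lemma}\label{factor}
We have $u_i\in U(\n)$ and $F_\tau(\one_d)\doteq\prod_iF_{\sigma+k\eta_i}(u_i^{m_i})$.
\end{lemma}
\begin{proof}
Let $\one^{ss}_\gamma$ be the indicator function of the semistable representations of dimension $\gamma$. As in \cite{Rei}, the Harder--Narasimhan filtration gives
$$\one_d=\sum\one^{ss}_{\gamma_1}\cdots\one^{ss}_{\gamma_t},$$
summed over the decompositions of $d$ with increasing slopes. The same holds in every dimension, so $\one^{ss}_\gamma\in U(\n)$ by induction. Each nonzero term is the indicator function of a stratum of codimension $-\sum_{i<j}\langle\gamma_i,\gamma_j\rangle$, and it satisfies $\langle\gamma_i,\gamma_j\rangle\le0$ for $i<j$. Exactly one stratum has codimension $0$, and by (A) it is the one with $\gamma_i=m_i\beta_i$.

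In any other nonzero term we have $\langle\gamma_i,\gamma_j\rangle<0$ for some $i<j$. Put $\gamma=\gamma_1+\dots+\gamma_i$. Its slope is smaller than that of $d$, so $\sigma(\gamma)\le0$. Thus
$$\tau(\gamma)-k\langle\gamma,\gamma\rangle=\sigma(\gamma)+k\langle\gamma,d-\gamma\rangle<0,$$
and $F_\tau$ kills the term by Lemma \ref{split}. The remaining term factors by the second part of that lemma, because $\tau-k\sum_{j<i}m_j(\beta_j,\cdot)=\sigma+k\eta_i$.

It remains to see that $\one^{ss}_{m_i\beta_i}=u_i^{m_i}/m_i!$. For $i=o$ this holds because $\beta_o$ is indivisible. For $i\ne o$ there is only one stable representation $A_i$ with dimension proportional to $\beta_i$, and $\Ext^1(A_i,A_i)=0$. So both sides are the indicator function of $A_i^{\oplus m_i}$.
\end{proof}

Next we determine $u_o$.

\begin{lemma}\label{pencil}
There are positive real roots $\zeta,\zeta'$, orthogonal to $\beta_o$, with $\zeta+\zeta'=\beta_o$, $u_o\doteq[e_\zeta,e_{\zeta'}]$ and $\sigma(\zeta)=\eta_o(\zeta)=1$.
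\end{lemma}
\begin{proof}
Write $\beta=\beta_o$. By \cite{King}, the stable representations of dimension $\beta$ have a smooth projective fine moduli space $X$, with universal family $\U$. It is unirational of dimension $1-\langle\beta,\beta\rangle=1$, so $X\cong\mathbb P^1$.

Let $\mathcal L=\bigotimes_v(\det\U_v)^{\sigma_v}$. The ring $\bigoplus_N\SI(\beta)_{N\sigma}$ is contained in $\bigoplus_NH^0(\mathcal L^N)$. It has no base points on $X$, so the larger ring is integral over it. The elements of the larger ring are rational functions on the space of representations, and are therefore polynomials. Hence the two rings are equal. By (A) and Lemma \ref{star} we get $\dim H^0(\mathcal L)=2$, so $\deg\mathcal L=1$.

Split each $\U_v$ into line bundles. The summands of degree at least $j$ form a subrepresentation $\U^{\ge j}$, and $\deg\mathcal L=\sum_j\sigma(\operatorname{rank}\U^{\ge j})$. A general fibre is $\sigma$-stable, so each $j$ with $0\ne\U^{\ge j}\ne\U$ contributes at least $1$. There is thus exactly one such $j$. After a twist we have an exact sequence
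$$0\to E\otimes\OO(1)\to\U\to E'\otimes\OO\to0$$
with fixed representations $E,E'$. Let $\zeta,\zeta'$ be their dimension vectors. Then $\sigma(\zeta)=1$ and $\sigma(\zeta')=-1$, so $\sigma$-stability forces $E$ and $E'$ to be indecomposable.

No fibre of the sequence splits, so it defines an injective linear map $\mathbb C^2\to\Ext^1(E',E)$. Stable representations have only scalar endomorphisms, so $\Hom(E',E)=0$. Hence $\langle\zeta',\zeta\rangle\le-2$. For distinct points $x,x'$ of $X$ we have $\Hom(\U_x,\U_{x'})=0$, and so $\Ext^1(\U_x,\U_{x'})=0$. Its quotient $\Ext^1(E,E')$ vanishes too, and $\langle\zeta,\zeta'\rangle\ge0$. Taking degrees in the standard exact sequence
$$0\to\OO\to\bigoplus_v\mathcal{H}om(\U_v,\U_v)\to\bigoplus_{v\to w}\mathcal{H}om(\U_v,\U_w)\to T_X\to0$$
gives $\langle\zeta,\zeta'\rangle-\langle\zeta',\zeta\rangle=2$. Therefore
$$\langle\zeta,\zeta'\rangle=0,\qquad\langle\zeta',\zeta\rangle=-2,\qquad\Hom(E,E')=0.$$
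Now $\langle\beta,\beta\rangle=0$ gives $\langle\zeta,\zeta\rangle+\langle\zeta',\zeta'\rangle=2$. So the roots $\zeta$ and $\zeta'$ are real, and they are orthogonal to $\beta$. The stable representations are exactly the nonsplit extensions of $E'$ by $E$. Hence $u_o$ is the commutator of the indicator functions of $E$ and $E'$.

Finally, $\langle\zeta,\beta\rangle=1$, so we need $\xi_o(\zeta)=0$. Let $j>o$. By \eqref{orth} we have $\Ext^1(E,A_j)=0$, and the connecting map $\Hom(E,A_j)\to\Ext^1(E',A_j)$ is bijective for every nonzero extension class in $\mathbb C^2$. A pencil of complex square matrices of positive size has a singular member. So both spaces are zero, and $\langle\zeta,\beta_j\rangle=0$. For $j<o$, the map $\Hom(A_j,E')\to\Ext^1(A_j,E)$ gives $\langle\beta_j,\zeta\rangle=0$ in the same way.
\end{proof}

From now on $A_i$ is a general representation of dimension $\beta_i$. For every $i$ we have $u_i\in\n_{\beta_i}$ and $u_i(A_i)=1$. The next lemma supplies the signs that we need.

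\begin{lemma}\label{signs}
If $\rho$ is the dimension vector of a proper nonzero subrepresentation of $A_i$, then
$$\sigma(\rho)\ge1,\qquad\eta_i(\rho)\ge m_i(\rho,\beta_i),\qquad\eta_i(\rho)\ge m_i\langle\rho,\rho\rangle.$$
If $\rho$ is the dimension vector of a proper nonzero quotient, then $\sigma(\rho)\le-1$ and $\eta_i(\rho)\le0$.
\end{lemma}
\begin{proof}
The claims on $\sigma$ express $\sigma$-stability. Let $M\subset A_i$. By \eqref{orth} we have $\Ext^1(M,A_j)=0$ for $j>i$ and $\Hom(A_j,M)=0$ for $j<i$. So $\xi_i\ge0$ on subrepresentations. As $\xi_i(\beta_i)=0$, we have $\xi_i\le0$ on quotients. Since $A_i$ has only scalar endomorphisms, $\langle\beta_i,\rho\rangle\le0$ in the first case and $\langle\rho,\beta_i\rangle\le0$ in the second. In the first case (B) also gives $\langle\rho,\beta_i\rangle\ge\langle\rho,\rho\rangle$.
\end{proof}

We now make $\beta=\beta_i$ small. Put $\beta^{(0)}=\beta$ and $\beta^{(j)}=s_{v_j}\beta^{(j-1)}$, where $v_j$ is any vertex with $(\beta^{(j-1)},\eps_{v_j})>0$. We stop on reaching a simple root, or when there is no such vertex. For $i\ne o$ we reach a simple root. For $i=o$ we reach the null root $\delta$ of an affine subdiagram \cite[Ch.~5]{KacB}. Since $Q$ is a star with three arms, this subdiagram has type $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$. Put $w=s_{v_1}s_{v_2}\cdots$ and $T=\cdots T_{v_2}T_{v_1}$.

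The only positive root which $s_{v_j}$ makes negative is $\eps_{v_j}$. It is real, and its scalar product with $\beta^{(j)}$ is negative. This gives the following observation.
\begin{itemize}
\item[(P)] A positive root which is imaginary, or has nonnegative scalar product with $\beta^{(j)}$, stays positive when we undo the first $j$ reflections.
\end{itemize}

\begin{lemma}\label{reduce}
The value $F_{\sigma+k\eta_i}(u_i^{m_i})$ is $\pm F_{(\sigma+k\eta_i)\circ w}(Tu_i^{m_i})$ times an admissible function.
\end{lemma}
\begin{proof}
Fix $j$, and put $\rho=s_{v_1}\cdots s_{v_{j-1}}\eps_{v_j}$ and $p=(\rho,\beta)>0$. By Lemma \ref{reflect} a), step $j$ contributes the factors
\begin{equation}\label{levels}
\varphi(\sigma(\rho)+kl)\qquad\text{with}\quad\eta_i(\rho)-m_ip\le l<\eta_i(\rho).
\end{equation}
Both $\eps_{v_j}$ and $\beta^{(j-1)}-\eps_{v_j}$ are positive roots. If the latter is real, then $(\beta,\beta)=2p$, so its scalar product with $\beta^{(j-1)}$ is $p$. By (P), both $\rho$ and $\beta-\rho$ are positive roots.

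As $p>0$, the representation theory of $\mathfrak{sl}_2$ gives $\n_\beta=[e_\rho,\n_{\beta-\rho}]$. Since $u_i(A_i)\ne0$, the representation $A_i$ has a subrepresentation or a quotient of dimension $\rho$. We apply Lemma \ref{signs}. In the first case $\sigma(\rho)>0$ and $l\ge0$ in \eqref{levels}. In the second case $\sigma(\rho)<0$ and $l\le-1$, and we use $\varphi(\sigma(\rho)+kl)=\pm\varphi(-\sigma(\rho)+k(-l-1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $i\ne o$, the element $Tu_i$ is a nonzero multiple of some $e_v$, and $(\sigma+k\eta_i)(\beta_i)=km_i$. So the integral left in Lemma \ref{reduce} is \eqref{layer} for the empty partition. It is admissible up to a constant and a sign.

Now let $i=o$ and $\eta=\eta_o$. The roots $\zeta,\zeta'$ of Lemma \ref{pencil} are orthogonal to $\beta_o$, so they stay positive under all the reflections. Thus $w^{-1}\zeta$ and $w^{-1}\zeta'$ are positive roots with sum $\delta$. We transport $\zeta$, $\sigma$ and $\eta$ to the affine diagram by $w$ and keep their names. Then
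$$Tu_o\doteq h_\zeta,\qquad\sigma(\delta)=\eta(\delta)=0,\qquad\sigma(\zeta)=\eta(\zeta)=1.$$

Let $\rho\in\Phi$ with $(\rho,\zeta)=-1$. Then $h_\zeta$ is a linear combination of $h_\rho$ and $h_{\rho+\zeta}$. By (P), $T^{-1}$ maps each of these two to a commutator of positive real root vectors. One of the two commutators is nonzero at $A_o$. Hence $A_o$ has a subrepresentation whose dimension vector is a real root representing one of $\pm\rho,\pm(\rho+\zeta)$. By Lemma \ref{signs}, both $\sigma$ and $\eta$ are at least $1$ on this root. It follows that $\sigma$ and $\eta$ are both nonnegative on $\rho$, or both nonnegative on $-\zeta-\rho$.

Choose $y$ generic and close to $\sigma+\eta-(\zeta,\cdot)$, with $y(\zeta)=0$. Then $V$ picks the nonnegative root from each pair. So Theorem \ref{crux} applies to $\sigma+k\eta$, and its factor $k\prod_\rho\varphi(\sigma(\rho)+k\eta(\rho))$ is admissible, as $k=\varphi(1)$. Together with Lemmas \ref{star}, \ref{factor} and \ref{reduce}, this shows that $f^\lambda_{\mu\nu}(k)\doteq A(k)H(\sigma+k\eta,k)$ with $A$ admissible.

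Each quotient $\varphi(a+kl)/\varphi(kl)$ is a product of hook ratios. So for all $k\ge1$ we have
$$f^\lambda_{\mu\nu}(k)=\pm C\,B(k)\,H(\sigma+k\eta,k)\prod_{l\ge1}\varphi(kl)^{n_l},$$
with $B$ as in the theorem and finitely many nonzero integers $n_l$. Suppose that $l$ is maximal with $n_l\ne0$. Every prime strictly between $kl$ and $k(l+1)$ divides $\varphi(kl)=\binom{k(l+1)-1}{k-1}$, and it divides no $\varphi(kl')$ with $l'<l$. The product of these primes grows exponentially in $k$. This is impossible, because $f^\lambda_{\mu\nu}/(BH)$ is a rational function of $k$. Hence all $n_l$ vanish.

One of the two signs occurs for infinitely many $k$, so $f^\lambda_{\mu\nu}/(BH)$ is a constant function of $\theta$. At $\theta=1$ we have $f^\lambda_{\mu\nu}=2$, $B=1$ and $H=2$. So the constant is $1$.
\end{proof}

We illustrate the theorem with the smallest case.

\begin{example}
Let $\lambda=(3,2,1)$ and $\mu=\nu=(2,1)$. Then $Q$ has type $\widetilde E_6$, $d=\delta$ and $\sigma=\eta$. In a suitable basis of $E_6$, the root $\zeta$ is the simple root at the branch vertex and $\sigma$ is its coefficient. The ten vertices can be named as follows, with $i,j\in\{1,2\}$:
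$$a,\,b_i,\,c_j\quad(\sigma=0),\qquad r_{ij}\quad(\sigma=1),\qquad t\quad(\sigma=2).$$
The edges are
$$b_2\to b_1,\quad c_2\to c_1,\quad r_{2j}\to r_{1j},\quad r_{i2}\to r_{i1},\quad r_{ij}\to a,b_i,c_j,\quad t\to b_i,c_j,r_{ij}.$$
The three kinds of vertices have weights $\theta-1$, $\frac{\theta-1}{2+\theta}$ and $\frac{\theta-1}{3+2\theta}$. Summing over the paths gives
$$H=\frac{6\theta^3(1+2\theta)(2+11\theta+2\theta^2)}{(2+\theta)^3(3+2\theta)}.$$
The factors from Theorem \ref{crux} and Lemma \ref{star} combine to
$$B(k)=\frac{\varphi(1+k)^2}{\varphi(1)^3\varphi(2+k)^2}=\frac{(2+k)^2}{k^3(1+2k)^2}.$$
Hence
$$f^{321}_{21,21}(\theta)=\frac{6(2+11\theta+2\theta^2)}{(2+\theta)(1+2\theta)(3+2\theta)}.$$
This agrees with the known value $g^{321}_{21,21}=6\alpha^4(2+\alpha)(1+2\alpha)(2+11\alpha+2\alpha^2)$.
\end{example}

\section{Conclusion}
We have evaluated the Jack structure constants of multiplicity two and shown that they are positive for all $\alpha>0$. Up to linear factors, each of them is a specialisation of one of the three polynomials $N_\Phi$ of Corollary \ref{symmetry}. Our formula is positive in terms of $\theta-1$ rather than $\theta$, so it does not settle the signs of the coefficients in Conjecture \ref{stanley}. An expansion of $N_\Phi$ which is positive in $\theta$ would be the main step towards that.

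The next case to try is $F_\tau(h_\zeta)$ with $\tau(\zeta)=k+m$ and $m\ge2$. We do not know a positive formula for it. Finally, the sum $H$ resembles the sums over hook walks of Greene, Nijenhuis and Wilf \cite{GNW}. It is natural to ask whether Theorem \ref{crux} has a probabilistic proof, or a combinatorial one in the sense of \cite{Hau}.

\end{document}
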